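\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ub}{\bar u}
\newcommand{\nb}{\bar n}
\newcommand{\am}{\alpha_{\max}}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Removing the Square-Root Penalty of Discrete Modulation Formats\\ in Continuous Variable Quantum Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Continuous-variable quantum key distribution (CV-QKD) runs on coherent telecom hardware when the transmitter uses a finite constellation, such as quadrature amplitude modulation with probabilistic constellation shaping (PCS QAM)~\cite{Rou22,Pan22}. The key rate formulas available for such large constellations pay for the discreteness with a square-root term~\cite{DBL21,Mi26}. Here we prove that the loss relative to Gaussian modulation is at most linear in a $\chi^2$ divergence between the average transmitted state and a thermal state. We also give a closed formula that strictly improves the standard one for every finite constellation, using the same measured data. On a shaped grid of spacing $\Delta$ and modulation variance $V_A$, the loss falls from at least $e^{-\pi^2/2\Delta^2}$ to $e^{-q\pi^2/\Delta^2}$ with $q=V_A/(V_A+2)$, up to polynomial factors. An explicit attack shows that no proof based on these data can go below $e^{-\pi^2/\Delta^2}$. The results hold asymptotically against collective attacks.}

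\vskip 2mm

The number of points that a CV-QKD constellation needs is set largely by the security proof. Roumestan \emph{et al.}~\cite{Rou22} reported 24~Mbit/s over 25~km with PCS 256-QAM, and no key at that distance with PCS 64-QAM. Their rates rest on the bound of Denys, Brown and Leverrier~\cite{DBL21}. That bound applies Gaussian extremality~\cite{WGC06,GC06,NGA06} to a virtual two-mode state whose correlation cannot be measured. The unmeasured part is controlled by the Cauchy--Schwarz inequality, which produces the square root. Mi \emph{et al.}~\cite{Mi26}, building on Ref.~\cite{LZG18}, recently added a third mode. Their unknown correlation again ranges over an interval whose width is the square root of a constellation defect. Kaur, Guha and Wilde~\cite{KGW21} used the $\chi^2$ estimates of Ref.~\cite{LRS17} to prove convergence to the Gaussian rate, but through the trace distance and with additional assumptions on the channel. Numerical proofs~\cite{GGDL19,LUL19} now reach composable security against coherent attacks~\cite{Kam26}. They are the method of choice for a few states, but their cost grows quickly with the constellation.

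In this work we replace Gaussian extremality with an entropy inequality in which \emph{any} operator on Alice's side can play the role of her mode. Its proof follows the de Bruijn--Stam method~\cite{Stam59}, whose quantum and conditional forms are due to K\"onig and Smith~\cite{KS14} and De Palma~\cite{DP19}. We apply that method separately to each member of a known family of quantum Fisher informations~\cite{LR99}. The freedom to choose the operator, together with a virtual filter that sets aside rare events, removes the square root. The protocol itself is unchanged.

\paragraph{Protocol and earlier bound.}
Alice sends one of $M$ distinct coherent states $|\alpha_k\rangle$ with probability $p_k>0$. We write
\[
\tau=\sum_kp_k|\alpha_k\rangle\langle\alpha_k|,\qquad \nb=\sum_kp_k|\alpha_k|^2=V_A/2,
\]
and $\am=\max_k|\alpha_k|$. Eve applies an arbitrary isometry $U$ from Alice's mode $a$ to Bob's mode $b$ and her own system $E$. Bob performs heterodyne detection with trusted efficiency $\eta$ and electronic noise $V_{\rm el}$. After rescaling, his outcome $Y$ is an ideal heterodyne outcome plus independent complex Gaussian noise of variance $v=(1+V_{\rm el})/\eta-1$.

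Let $\mu_k$ be the mean of $b$ when $|\alpha_k\rangle$ is sent. The data are $n_B=\langle b^\dag b\rangle<\infty$ and correlations
\[
c[d]=\re\sum_kp_k\bar d_k\mu_k .
\]
References~\cite{Rou22,DBL21} use two of these. The correlation $c_2$ has weights $d_k=\alpha_k$. The correlation $c_1$ has weights $d_k=\langle\alpha_k|a_\tau|\alpha_k\rangle$, where $a_\tau=\tau^{1/2}a\tau^{-1/2}$ and inverses are taken on the support. We take Bob's phase to be aligned with Alice's, and set $T=c_2^2/\nb^2$ and $n_e=n_B-T\nb$. For a Gaussian channel, $T$ is the transmittance and $\eta n_e$ is the excess noise $\xi_B$ of Ref.~\cite{Rou22}.

With reconciliation efficiency $\beta$, the Devetak--Winter rate~\cite{DW05}, in nats, is
\begin{align*}
K&=\beta I(X;Y)-\chi(Y;E)\\
&=h(Y|E)-\beta h(Y|X)-(1-\beta)h(Y),
\end{align*}
where $X$ is Alice's symbol. The entropies $h(Y|X)$ and $h(Y)$ are at most $\ln\pi e(1+v+n_e)$ and $\ln\pi e(1+v+n_B)$, their values for Gaussian modulation. Only $h(Y|E)$ remains to be bounded.

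All bounds below are values of one functional. For $u\in(0,1)$ put $\ub=1-u$, and for a function $\omega_u\ge u$ define
\begin{equation}\label{H}
\HH[\omega]=\int_0^1\ln\Big[\pi e\Big(v+\frac{\ub\,\omega_u}{\omega_u-u}\Big)\Big]du .
\end{equation}
It decreases when $\omega$ increases. As shown in Methods, Gaussian modulation gives $h_G=\HH[\omega^G]$ with
\begin{equation}\label{wG}
\omega^G_u=1+n_B-\frac{Z_G^2}{\nb+u},\qquad Z_G^2=T\nb(\nb+1).
\end{equation}
A proof that certifies $h(Y|E)\ge h_G-P$ gives $K\ge K_G-P$, where $K_G$ is the Gaussian rate with the same $V_A$, $T$, $n_e$, $v$ and $\beta$. We call $P$ the \emph{penalty}. The bound of Ref.~\cite{DBL21} replaces $Z_G$ in Eq.~\eqref{wG} by the positive part of
\begin{equation}\label{DBL}
Z_*=c_1-\sqrt{w\,n_e},
\end{equation}
where $w=\sum_kp_k\big(\|a_\tau|\alpha_k\rangle\|^2-|\langle\alpha_k|a_\tau|\alpha_k\rangle|^2\big)$.

\paragraph{Entropy bound from a trial operator.}
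Let $\Phi$ be any purification of $\tau$ by a finite-dimensional system $A$, and let $\Psi=U\Phi$.

\begin{theorem}\label{T1}
For each $u$, choose operators $L$ and $0<F\le1$ on $A$. If $\omega$ is measurable and
\begin{multline}\label{master}
\|F\Psi\|^4\,\omega_u\ge\|F\Psi\|^2+\|Fb\Psi\|^2-2\re\langle L\Psi|b\Psi\rangle\\
+u\|F^{-1}L\Psi\|^2+\ub\|F^{-1}L^\dag\Psi\|^2,
\end{multline}
then $\omega_u\ge u$ and $h(Y|E)\ge\HH[\omega]$.
\end{theorem}

Gaussian extremality is the case where $F=1$ and $L$ is linear in Alice's mode operators. Theorem~\ref{T1} imposes no commutation relation on $L$.

\paragraph{A closed formula for any constellation.}
For $F=1$, the best $L$ can be found exactly. Let $\lambda_i>0$ and $|i\rangle$ be the $M$ nonzero eigenvalues of $\tau$ and their eigenvectors, and put
\[
f_{ij}=\frac{\lambda_i}{u\lambda_i+\ub\lambda_j},\qquad
d_{ij}=\sum_k\frac{p_kd_k\langle i|\alpha_k\rangle\langle\alpha_k|j\rangle}{\sqrt{\lambda_j}} .
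\]

\begin{corollary}
For any $\theta\ge0$ and any nonzero weights $d$, both of which may depend on $u$, we have $h(Y|E)\ge\HH[\omega]$ with
\begin{equation}\label{closed}
\omega_u=1+(1+\theta)n_B-\frac{c[d]^2}{\sum_{ij}|d_{ij}|^2/(\theta+f_{ij})} .
\end{equation}
Optimize over $\theta$ and over real combinations of the weights of $c_1$ and $c_2$. The result is strictly larger than the bound of Ref.~\cite{DBL21} whenever $Z_*>0$, and at least as large as the analytical bound of Ref.~\cite{Mi26}.
\end{corollary}

Equation~\eqref{closed} needs the same $M\times M$ diagonalization as Eq.~\eqref{DBL}, followed by one integral. Methods also gives a convex refinement that is at least as large as the numerical three-mode bound of Ref.~\cite{Mi26}. The improvement holds at each value of $(c_1,c_2,n_B)$, so it survives minimization over any confidence region for these parameters.

\paragraph{A linear penalty.}
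Fix any $q\in(0,1)$, and let $\tau_q=(1-q)q^{a^\dag a}$ be the corresponding thermal state. We measure the defect of the constellation by a weighted $\chi^2$ divergence, written in the Fock basis as
\begin{equation}\label{D}
\DD=\sum_{j,l\ge0}(j+1)(l+2)^2\,\frac{|\langle j|\tau-\tau_q|l\rangle|^2}{\langle j|\tau_q|j\rangle} .
\end{equation}
It is quadratic in $\tau-\tau_q$ and finite for every finite constellation.

\begin{theorem}\label{T2}
Let $\varepsilon=(20+3\am^2)\DD\le1$. Every attack satisfies $h(Y|E)\ge\HH[\omega^\varepsilon]$, where
\begin{equation}\label{weps}
\omega^\varepsilon_u=\frac{1}{(1-\varepsilon/8)^2}\Big[1+n_B-\frac{Z_G^2}{\nb+u+\varepsilon(1+1/\nb)}\Big].
\end{equation}
In particular, for $0<T<1$ and $n_e>0$,
\begin{equation}\label{linear}
P\le2\varepsilon\,(1+n_e)\Big(1+\frac1{\nb}\Big)^2\frac{\ln[1+(1-T)/n_e]}{1-T} .
\end{equation}
\end{theorem}

This bound uses only $c_2$ and $n_B$. The square root disappears for two reasons. Where $\tau$ is close to thermal, the trial operator can be chosen so that its correlation with $b$ is the measured one. The remainder is confined to a rare subspace of $A$, which the filter $F$ sets aside. Any noise that Eve places in that subspace is set aside with it, and this compensates for what she could gain there.

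\paragraph{Results for PCS QAM.}
Consider a centered $m\times m$ grid of spacing $\Delta$ with probabilities $p_k\propto e^{-|\alpha_k|^2/n_0}$, the family used in Ref.~\cite{Rou22}. Put $q=n_0/(n_0+1)$ and $\kappa=\pi/\Delta$. We balance the coarseness of the grid against its finite extent by taking
\begin{equation}\label{balance}
\Delta^2=\frac{2\pi\sqrt{qn_0}}{m},\quad\text{so that}\quad q\kappa^2=\frac{\pi m}{2\sqrt{n_0+1}} .
\end{equation}
Then $V_A\to2n_0$ as $m$ grows. The symbols $\lesssim$ and $\gtrsim$ hide positive constants that depend only on $n_0$, $T$, $n_e$ and $v$.

\begin{theorem}\label{T3}
Fix $n_0>0$, $0<T<1$ and $n_e>0$, and suppose that the data are those of a Gaussian channel, $\mu_k=\sqrt T\alpha_k$. For all large $m$:
\begin{enumerate}
\item[(i)] Theorem~\ref{T2} gives $P\lesssim m^4e^{-q\kappa^2}$.
\item[(ii)] The bound of Ref.~\cite{DBL21} has $P\gtrsim e^{-\kappa^2/2}$.
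\item[(iii)] Some attack reproduces every $\mu_k$ and $n_B$, and has $h_G-h(Y|E)\gtrsim\kappa^{-2}e^{-\kappa^2}$.
\end{enumerate}
Parts (ii) and (iii) hold for any probabilities on the same grid, provided $\nb$ stays in a fixed compact subset of $(0,\infty)$.
\end{theorem}

For $V_A>2$, the new penalty is therefore smaller than the earlier one by a factor exponential in $m$, and no reshaping of the probabilities rescues the earlier bound. Table~\ref{tab} lists the exponents. As $V_A$ grows, ours approaches twice the earlier limit and meets the limit set by the attack. Parts (i) and (iii) also show that the first power of $\DD$ in Eq.~\eqref{linear} is optimal. A power $s$ would require $sq\le1$ for every $q<1$.

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
$V_A$ [SNU] & Ref.~\cite{DBL21} & This work & Any proof\\ \hline\hline
4.20 & $\le1/2$ & $\ge0.67$ & $\le1$\\ \hline
5.32 & $\le1/2$ & $\ge0.72$ & $\le1$\\ \hline
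6.53 & $\le1/2$ & $\ge0.76$ & $\le1$\\ \hline
7.11 & $\le1/2$ & $\ge0.78$ & $\le1$\\ \hline
\end{tabular}
\caption{Decay exponent $-\ln P/\kappa^2$ of the penalty as $m\to\infty$, from Theorem~\ref{T3}, at the four modulation variances (in shot-noise units) of Ref.~\cite{Rou22}. Larger is better. The last column refers to proofs that use only the $\mu_k$ and $n_B$.}
\label{tab}
\end{table}

\paragraph{Conclusion.}
At a fixed channel, a discrete modulation costs key only to second order in the deviation of its average state from a thermal state. Existing PCS QAM systems can use the improved bound without new hardware or new statistics.

The scope of the result has limits. We have run no experiment or simulation, and we claim no new figure in bits per second. The constants of Theorem~\ref{T2} are not optimized and do not shrink with $T$, so Eq.~\eqref{closed} is the bound to evaluate for 64 or 256 points and at high loss. Theorem~\ref{T3} compares the two proofs on the same grid and does not reoptimize $\Delta$ for the earlier one. The exact exponent between $q$ and $1$ remains open, as does a composable finite-size version.

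\section{Methods}

\paragraph{Proof of Theorem~\ref{T1}.}
We may assume that $E$ is finite-dimensional. Indeed, keep its first $N$ levels, replace the others by one flag state, and add the environment of this channel to $A$. As $N\to\infty$, the Holevo information converges to $\chi(Y;E)$ by monotonicity and lower semicontinuity, while Eq.~\eqref{master} is unaffected.

For a vector $\xi$ on $ABE$ write $\xi_y=\langle y|\xi\rangle/\sqrt\pi$, where $|y\rangle$ is a coherent state of Bob's mode. Ideal heterodyne detection leaves Eve with the operator density $\rho(y)=\tr_A|\Psi_y\rangle\langle\Psi_y|$, and
\[
\partial_{\bar y}\rho=\tr_A|(b\Psi)_y-y\Psi_y\rangle\langle\Psi_y| .
\]
Fix $u$. A \emph{splitting of cost $j$} is a representation
\begin{equation}\label{split}
\partial_{\bar y}\rho=\tr_A\big(|\phi(y)\rangle\langle\Psi_y|+|\Psi_y\rangle\langle\phi'(y)|\big)
\end{equation}
with $\int(\|\phi\|^2/\ub+\|\phi'\|^2/u)\,d^2y\le j$.

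\emph{Step 1: a splitting from $L$ and $F$.} Add a qubit to $A$ through the isometry $F\otimes|0\rangle+(1-F^2)^{1/2}\otimes|1\rangle$, keeping the name $\Psi$ for the state. Let $\Pi=|0\rangle\langle0|$, $\tilde L=F^{-1}LF^{-1}\otimes\Pi$ and $p=\|\Pi\Psi\|^2$. Since $[b,b^\dag]=1$, Eq.~\eqref{master} reads $p^2\omega_u\ge s+up$, where
\[
s=u\|(b-\tilde L)\Pi\Psi\|^2+\ub\|(b-\tilde L)^\dag\Pi\Psi\|^2 .
\]
In particular $\omega_u\ge u$. For real $z$ take
\begin{align*}
\phi(y)&=((b-z\tilde L)\Psi)_y-y\,((1-z\Pi)\Psi)_y,\\
\phi'(y)&=z\,((\tilde L-b)^\dag\Pi\Psi)_y .
\end{align*}
Equation~\eqref{split} holds because $(b^\dag\xi)_y=\bar y\xi_y$ and operators on $A$ can be cycled under $\tr_A$. The heterodyne moments give
\[
\int\|\xi_y-y\xi'_y\|^2d^2y=\|\xi-b\xi'\|^2+\|\xi'\|^2 .
\]
Hence the cost is $[z^2s+u(1-2zp+z^2p)]/(u\ub)$. At $z=up/(s+up)$ it is at most
\[
j_u=\frac{\omega_u-u}{\ub\,\omega_u} .
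\]

\emph{Step 2: adding noise.} Let $g_t(x)=e^{-|x|^2/t}/(\pi t)$ and $\rho_t=g_t*\rho$. With $x=y-y'$ and any real $\vartheta$,
\[
\partial_{\bar y}\rho_t=\int g_t(x)\Big[\vartheta\,\partial_{\bar y'}\rho(y')-(1-\vartheta)\frac xt\rho(y')\Big]d^2y' .
\]
Add $y'$ to the system $A$, so that $\sqrt{g_t(x)}\,\Psi_{y'}$ purifies $\rho_t(y)$. A splitting for $\rho_t$ is then given by the two vectors
\begin{gather*}
\sqrt{g_t(x)}\,[\vartheta\phi(y')-(1-\vartheta)\ub\,(x/t)\Psi_{y'}],\\
\sqrt{g_t(x)}\,[\vartheta\phi'(y')-(1-\vartheta)u\,(\bar x/t)\Psi_{y'}].
\end{gather*}
Cross terms integrate to zero because $g_t$ is centered. The cost is $\vartheta^2j_u+(1-\vartheta)^2/t$, whose minimum over $\vartheta$ is $j_u/(1+tj_u)$.

\emph{Step 3: integration.} Let $r_i$ be the eigenvalues of $\rho_t(y)$, and let $G_{ij}$ be the entries of $\partial_{\bar y}\rho_t$ in its eigenbasis. In a Schmidt basis, a splitting takes the form $G_{ij}=\sqrt{r_j}\,\phi_{ji}+\sqrt{r_i}\,\overline{\phi'_{ij}}$. The Cauchy--Schwarz inequality gives
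\begin{equation}\label{fisher}
\int\sum_{ij}\frac{|G_{ij}|^2}{ur_i+\ub r_j}\,d^2y\le\frac{j_u}{1+tj_u} .
\end{equation}
Let $h(t)=-\int\tr\rho_t\ln\rho_t\,d^2y-S(E)$, so that $h(Y|E)=h(v)$. For $t>0$, the heat equation $\partial_t\rho_t=\partial_y\partial_{\bar y}\rho_t$ and an integration by parts yield
\[
h'(t)=\int\sum_{ij}|G_{ij}|^2\,\frac{\ln r_i-\ln r_j}{r_i-r_j}\,d^2y .
\]
Both operations are legitimate. On the support of Eve's state, the Gaussian convolution ensures $\|\ln\rho_t(y)\|=O(1+|y|^2)$. The derivatives of $\rho_t$ are integrable against $1+|y|^2$ because $n_B<\infty$.

The last fraction equals $\int_0^1du/(ur_i+\ub r_j)$. Equation~\eqref{fisher} therefore gives $h'(t)\le\int_0^1j_u/(1+tj_u)\,du$. Also $h(t)\ge\ln\pi et$, the entropy of the added noise. For $t>v>0$ we obtain
\[
h(v)\ge\int_0^1\ln\Big[\pi et\,\frac{1+vj_u}{1+tj_u}\Big]du .
\]
Since $j_u\le1/\ub$, monotone convergence as $t\to\infty$ gives $h(v)\ge\HH[\omega]$. The case $v=0$ follows from $h(0)\ge\limsup_{v\to0}h(v)$. That inequality is the lower semicontinuity of the relative entropy of $\rho_v$ with respect to $g_1\otimes\rho_E$, combined with convergence of the variance.

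\paragraph{Gaussian states.}
Take a centered Gaussian state. Choose one operator $x_i$ per mode, either its annihilation or its creation operator, and suppose that all $\langle x_ix_j\rangle$ vanish. Let
\[
\Gamma_{ij}(u)=u\langle x_i^\dag x_j\rangle+\ub\langle x_jx_i^\dag\rangle .
\]
A Bogoliubov transformation, whose determinant has modulus one, makes $\Gamma$ diagonal with entries $\nu+u$ or $\nu+\ub$, where the $\nu$ are thermal photon numbers. Since
\[
\int_0^1\ln[e(\nu+u)]\,du=(\nu+1)\ln(\nu+1)-\nu\ln\nu ,
\]
the entropy is $\int_0^1\ln\det(e\Gamma)\,du$. A heterodyne outcome can be included as a further row and column at the price of adding $\ln\pi$, because conditioning on it takes a Schur complement.

Model the detector by $Y=b+\sqrt v\,e_1+\sqrt{1+v}\,e_2^\dag$, with vacuum modes $e_1,e_2$ and unused port $b'=(\sqrt v\,b-e_1)/\sqrt{1+v}$. By purity, $h(Y|E)=S(YAB')-S(AB)$. Eliminating Alice's modes leaves for $b$ the Schur complement
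\[
s=\min_L\big[u\|(b-L)\Psi\|^2+\ub\|(b-L)^\dag\Psi\|^2\big],
\]
with $L$ ranging over combinations of her operators $x_i$. For the pair $(Y,b')$ it leaves a matrix of determinant $s(v+\ub)+u\ub$. Hence $h(Y|E)=\HH[\omega]$ with $\omega_u=s+u$, which is the best value in Eq.~\eqref{master} for $F=1$ and linear $L$.

For one mode with photon number $\nb$ and correlation $Z$ with $b$, this gives $\omega_u=1+n_B-Z^2/(\nb+u)$. This proves Eq.~\eqref{wG} and the form in which we quoted Ref.~\cite{DBL21}.

\paragraph{Proof of the Corollary.}
Write $\Psi=\sum_j\sqrt{\lambda_j}\,|e_j\rangle\otimes U|j\rangle$. Let $\zeta_{ij}$ and $x_{ij}$ be the components of $b\Psi$ and $L\Psi$ along $|e_j\rangle\otimes U|i\rangle$. The matrix $x$ is arbitrary, with $\|L\Psi\|^2=\sum|x_{ij}|^2$ and $\|L^\dag\Psi\|^2=\sum|x_{ij}|^2\lambda_j/\lambda_i$. For $F=1$, the best choice in Eq.~\eqref{master} is $x_{ij}=f_{ij}\zeta_{ij}$, and it gives
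\begin{equation}\label{zeta}
\omega_u(\zeta)=1+n_B-\sum_{ij}f_{ij}|\zeta_{ij}|^2 .
\end{equation}
The matrix $\zeta$ belongs to the compact convex set $\mathcal Z$ defined by $\sum|\zeta_{ij}|^2\le n_B$ and by $\re\sum\bar d_{ij}\zeta_{ij}=c[d]$ for each measured correlation. Equation~\eqref{closed} follows from
\[
c[d]^2\le\Big(\theta n_B+\sum f_{ij}|\zeta_{ij}|^2\Big)\sum\frac{|d_{ij}|^2}{\theta+f_{ij}} .
\]
Its infimum over $\theta$ and $d$ is the Lagrange dual of the concave problem $\max_{\mathcal Z}\omega_u(\zeta)$. It equals that maximum, by the minimax theorem for the linear constraints and Slater's condition for the ball.

To compare with Ref.~\cite{DBL21}, take $x_{ij}=\sqrt{\lambda_j}\langle i|a_\tau|j\rangle$. This is the matrix $(d_{ij})$ of $c_1$ plus a remainder of squared norm $w$, orthogonal to the matrices of all weights. Every $\zeta\in\mathcal Z$ lies within $\sqrt{n_e}$ of a multiple of the matrix of $c_2$. Thus $\re\sum\bar x_{ij}\zeta_{ij}\ge Z_*$. Moreover,
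\[
\sum\frac{|x_{ij}|^2}{f_{ij}}=\sum|\langle i|a|j\rangle|^2(u\lambda_i+\ub\lambda_j)<\nb+u .
\]
The inequality is strict because $a^\dag$ preserves no nonzero finite-dimensional subspace. For $Z_*>0$, Cauchy--Schwarz now gives $\max_{\mathcal Z}\omega_u<1+n_B-Z_*^2/(\nb+u)$.

In Ref.~\cite{Mi26}, Alice holds a mode $a_1$ and a mode $a_2$ tapped from the coherent states, so that $a_2\Phi$ is proportional to $a\Phi$. Their interval for $\langle a_1b\rangle$ coincides with the one obtained by splitting $a_1^\dag\Phi$ into parts parallel and orthogonal to $a\Phi$, and applying Cauchy--Schwarz to the second part. Every $\zeta\in\mathcal Z$ therefore yields a value in this interval.

By the calculation for Gaussian states, restricting $L$ to multiples of $a_1^\dag$ gives their two-mode formula. Restricting it to combinations of $a_1^\dag$ and $a_2$ gives their three-mode formula. Compressing such an $L$ to the support of Alice's state can only lower $\omega_u$. So Eq.~\eqref{closed} is at least their analytical bound. The convex refinement, which minimizes $\HH[\omega(\zeta)]$ over the $\zeta\in\mathcal Z$ with $\omega_u(\zeta)\ge u$ for all $u$, is at least their three-mode bound.

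\paragraph{Proof of Theorem~\ref{T2}.}
Let $\psi=\sqrt{1-q}\sum_jq^{j/2}|j\rangle|j\rangle$ be the two-mode squeezed vacuum. In this proof, $a$ and $\hat n$ act on the mode kept by Alice, and $a'$ and $\hat n'$ on the mode she sends. Then
\begin{equation}\label{tmsv}
a'\psi=\sqrt q\,a^\dag\psi,\quad a\psi=\sqrt q\,a'^\dag\psi,\quad\hat n\psi=\hat n'\psi .
\end{equation}
On Alice's mode, define
\begin{equation}\label{S}
S=\sum_k\frac{p_ke^{(1-q)|\gamma_k|^2}}{1-q}|\gamma_k\rangle\langle\gamma_k|,\qquad\gamma_k=\frac{\bar\alpha_k}{\sqrt q}.
\end{equation}
This is the complex conjugate of $\tau_q^{-1/2}\tau\tau_q^{-1/2}$, so $\Phi=S^{1/2}\psi$ purifies $\tau$. With $H=S-1$,
\begin{equation}\label{norm}
\delta:=\sqrt{\DD}=\|(\hat n+1)^{1/2}(\hat n'+2)H\psi\| .
\end{equation}
By Eq.~\eqref{tmsv}, the vectors $H\psi$, $Ha\psi$, $aH\psi$, $aHa\psi$ and $q\,aHa^\dag\psi$ have norm at most $\delta/2$. The vectors $Ha^2\psi$ and $Haa^\dag\psi$ have norm at most $\delta$.

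\emph{Choice of operators.} The support of $S$ is invariant under $a$. Define $J$ on it by $J^\dag=\sqrt q\,S^{-1/2}aS^{1/2}$, and extend by zero. Then $J\Phi=\sqrt q\,S^{1/2}a^\dag\psi=a'\Phi$. Consequently $\|J\Phi\|^2=\nb$ and $\re\langle J\Psi|b\Psi\rangle=c_2$. Since $q\,aSa^\dag\le\am^2S$, we also have $\|J\|\le\am$.

Let $Q$ be the spectral projector of $S$ on $[0,1/2)$, and put $\Lambda=1+\am^2$. We apply Theorem~\ref{T1} with $L=tL_0$ for a real number $t$, where
\begin{gather*}
L_0=J(1-Q),\qquad F^{-2}=1+W^\dag W/\Lambda,\\
W=S^{1/2}QJ^\dag=\sqrt q\,QaS^{1/2} .
\end{gather*}
Note that $\|W\|^2\le\am^2/2$. For any vector $\xi$, we have $\|Q\xi\|\le2\|H\xi\|$ and $\|QS^{1/2}\xi\|\le\sqrt2\|H\xi\|$.

\emph{Small vectors.} Define $\Omega=\sqrt q\,S^{1/2}a\psi$ and
\begin{align*}
r&=(J-L_0)\Phi=W^\dag Q\psi,\\
r'&=L_0^\dag\Phi-\Omega\\
&=\sqrt q\,\big[(1-Q)S^{-1/2}[a,H]\psi-QS^{1/2}a\psi\big].
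\end{align*}
The two terms of $r'$ are orthogonal. Substituting $S=1+H$ and using the estimates above, we find
\begin{gather*}
\|Q\psi\|\le\delta,\quad\|Qa\psi\|\le\delta,\quad\|QaS\psi\|\le\tfrac32\delta,\\
\|WJ\Phi\|=q\|QaSa^\dag\psi\|\le\tfrac52\delta,\\
\|W\Omega\|=q\|QaSa\psi\|\le\tfrac52\delta,\\
\|r\|^2\le\tfrac12\am^2\delta^2,\qquad\|r'\|^2\le\tfrac52\delta^2 .
\end{gather*}

\emph{Terms containing $b$.} We have $1-F^2=W^\dag(\Lambda+WW^\dag)^{-1}W$. Completing a square gives
\begin{align*}
2t\re\langle Ur|b\Psi\rangle&=2t\re\langle QU\psi|Wb\Psi\rangle\\
&\le\langle b\Psi|1-F^2|b\Psi\rangle\\
&\quad+t^2\big(\Lambda\|Q\psi\|^2+\|r\|^2\big).
\end{align*}
This is the step that avoids a square root. It shows that
\begin{multline}\label{bterms}
\|Fb\Psi\|^2-2\re\langle L\Psi|b\Psi\rangle\\
\le n_B-2tc_2+t^2(1+\tfrac32\am^2)\delta^2 .
\end{multline}

\emph{Terms that do not depend on the attack.} From $L_0\Phi=J\Phi-r$ and $\langle J\Phi|r\rangle=\langle WJ\Phi|Q\psi\rangle$, we get
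\begin{align*}
\|L_0\Phi\|^2&\le\nb+(5+\tfrac12\am^2)\delta^2,\\
\|WL_0\Phi\|^2&\le\tfrac12(25+\am^4)\delta^2 .
\end{align*}
Therefore
\begin{equation}\label{L1}
\|F^{-1}L_0\Phi\|^2\le\nb+(18+\am^2)\delta^2 .
\end{equation}
Equation~\eqref{tmsv} gives $\|\Omega\|^2=q^2(\nb+1)$ and $\langle a\psi|aS\psi\rangle=\nb$. It follows that $\langle\Omega|L_0^\dag\Phi\rangle=q\nb-q\langle Qa\psi|QaS\psi\rangle$, and so
\begin{align*}
\|L_0^\dag\Phi\|^2&=2\re\langle\Omega|L_0^\dag\Phi\rangle-\|\Omega\|^2+\|r'\|^2\\
&\le2q\nb-q^2(\nb+1)+\tfrac{11}2\delta^2 .
\end{align*}
For every $q$, we have $2q\nb-q^2(\nb+1)\le\nb^2/(\nb+1)$. Since also $\|WL_0^\dag\Phi\|^2\le\frac12(25+5\am^2)\delta^2$,
\begin{equation}\label{L2}
\|F^{-1}L_0^\dag\Phi\|^2\le\frac{\nb^2}{\nb+1}+18\delta^2 .
\end{equation}
Finally, $1-\|F\Psi\|^2\le\|W\Phi\|^2\le\frac94\delta^2\le\varepsilon/8$.

By Eqs.~\eqref{bterms}--\eqref{L2}, the right side of Eq.~\eqref{master} is at most
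\[
1+n_B-2tc_2+t^2\Big[\frac{\nb(\nb+u)}{\nb+1}+\varepsilon\Big].
\]
Minimizing over $t$, with $c_2^2=T\nb^2$, proves Eq.~\eqref{weps}.

To obtain Eq.~\eqref{linear}, write $\omega^G_u=1+n_e-\ub T\nb/(\nb+u)$. This shows that $\omega_u^G\le1+n_e$ and $\omega^G_u-u\ge n_e+\ub(1-T)$. Since $(1-\varepsilon/8)^{-2}\le1+\varepsilon/3$,
\[
\omega^\varepsilon_u-\omega^G_u\le2\varepsilon(1+n_e)(1+1/\nb)^2 .
\]
The derivative in $\omega$ of the integrand of Eq.~\eqref{H} is
\begin{equation}\label{deriv}
-\frac{u\ub}{(\omega-u)\,[v(\omega-u)+\ub\omega]} ,
\end{equation}
which has modulus at most $1/(\omega-u)$. Integration over $u$ completes the proof.

\paragraph{Proof of Theorem~\ref{T3}(i).}
For the shaped grid, all coefficients in Eq.~\eqref{S} are equal. Hence $S$ is a multiple of
\[
S_m=\frac{\Delta^2}{\pi q}\sum_k|\gamma_k\rangle\langle\gamma_k| .
\]
Let $S_\infty$ be the same sum over the infinite grid. Poisson summation gives Janssen's representation~\cite{Jan95}
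\[
S_\infty=1+\sum_{\ell\ne0}\pm e^{-|\ell|^2/2}\hat D(\ell),\qquad\ell\in\sqrt q\,\kappa(\mathbb Z+i\mathbb Z),
\]
where $\hat D$ is the displacement operator.

Let $\|H\|_*$ denote the norm in Eq.~\eqref{norm}. Since $\|\hat D(\ell)\|_*\lesssim1+|\ell|$, we have $\|S_\infty-1\|_*\lesssim\kappa e^{-q\kappa^2/2}$. For $\gamma=\bar\alpha/\sqrt q$, the partial overlap of $\psi$ with $|\gamma\rangle$ is $\sqrt{1-q}\,e^{-|\alpha|^2/2n_0}|\alpha\rangle$. Thus
\[
\big\||\gamma\rangle\langle\gamma|\big\|_*\lesssim(1+|\alpha|)^3e^{-|\alpha|^2/2n_0} .
\]
Each omitted grid point has a coordinate of modulus above $R=m\Delta/2$. Summing over them gives $\|S_\infty-S_m\|_*\lesssim R^3e^{-R^2/2n_0}$.

Equation~\eqref{balance} makes $R^2/n_0=q\kappa^2$, so $\|S_m-1\|_*\lesssim m^{3/2}e^{-q\kappa^2/2}$. The normalization $S=S_m/\langle\psi|S_m|\psi\rangle$ adds an error of the same order. Hence $\DD\lesssim m^3e^{-q\kappa^2}$, and in particular $\nb\to n_0$. As $\am^2\le2R^2\lesssim m$, Eq.~\eqref{linear} gives the claim.

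\paragraph{Proof of Theorem~\ref{T3}(ii).}
We use only that $\re\alpha_k\in x_0+\Delta\mathbb Z$ for some $x_0$. In this proof, take $q=\nb/(\nb+1)$, $\sigma=\tau^{1/2}$ and $\Theta=a\sigma-\sqrt q\,\sigma a$, with Hilbert--Schmidt norm $\|\Theta\|$. On the Gaussian channel, $c_1=\sqrt T\tr(\sigma a^\dag\sigma a)$. Expanding $\|\Theta\|^2$ gives
\begin{equation}\label{Zgap}
Z_G-Z_*=\frac{\sqrt T}{2\sqrt q}\|\Theta\|^2+\sqrt{w\,n_e}.
\end{equation}
We show that the two terms cannot both be small.

Let $\hat x=(a+a^\dag)/2$, $O=\cos2\kappa(\hat x-x_0)$ and $O'=Oa-q\,aO$. The operator
\[
N=\Theta a^\dag-\sqrt q\,a^\dag\Theta=a\sigma a^\dag+q\,a^\dag\sigma a-\sqrt q\,(\{a^\dag a,\sigma\}+\sigma)
\]
is Hermitian. Multiplying out, one checks that
\begin{gather*}
\sqrt q\,\{\sigma,N\}=\mathcal L-\Theta\Theta^\dag-q\,\Theta^\dag\Theta,\\
\mathcal L=a\tau a^\dag+q^2a^\dag\tau a-q\{a^\dag a,\tau\}-q\tau .
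\end{gather*}
Since $\sigma a^\dag=\Theta^\dag+\sqrt q\,a^\dag\sigma$, we also have
\[
\tr(\sigma O'^\dag\Theta)=\tr(O\Theta\Theta^\dag)+\sqrt q\,\tr(\sigma ON).
\]
Taking real parts gives the exact identity
\begin{equation}\label{ident}
2\re\tr(\sigma O'^\dag\Theta)=\tr\big[O(\mathcal L+\Theta\Theta^\dag-q\,\Theta^\dag\Theta)\big].
\end{equation}

At every constellation point, the function $o(\alpha)=\langle\alpha|O|\alpha\rangle$ equals $e^{-\kappa^2/2}$, has zero gradient, and satisfies $\partial_\alpha\partial_{\bar\alpha}o=-\kappa^2o$. Because $(1-q)\nb=q$,
\begin{align*}
\tr(O\mathcal L)&=\big[(1-q)^2\nb-q(1-q)-q^2\kappa^2\big]e^{-\kappa^2/2}\\
&=-q^2\kappa^2e^{-\kappa^2/2} .
\end{align*}

On the left of Eq.~\eqref{ident}, write
\[
\tr(\sigma O'^\dag\Theta)=\sum_kp_k\langle\alpha_k|O'^\dag(a-\sqrt q\,a_\tau)|\alpha_k\rangle ,
\]
and split $(a-\sqrt q\,a_\tau)|\alpha_k\rangle$ into parts parallel and orthogonal to $|\alpha_k\rangle$. Their mean squared norms are at most $\|\Theta\|^2$ and $w$, respectively. We have $\langle\alpha_k|O'|\alpha_k\rangle=(1-q)\alpha_ke^{-\kappa^2/2}$ and $(1-q)\sqrt{\nb}\le1/2$. Also $\|O'\sigma\|\le\kappa+1/2$, because $[a,O]$ has operator norm at most $\kappa$. Equation~\eqref{ident} thus implies
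\[
q^2\kappa^2e^{-\kappa^2/2}\le(2\kappa+1)\sqrt w+e^{-\kappa^2/2}\|\Theta\|+2\|\Theta\|^2 .
\]
For $\kappa\ge1/q$, using $e^{-\kappa^2/2}\|\Theta\|\le\frac14e^{-\kappa^2}+\|\Theta\|^2$, we conclude that
\[
\sqrt w+\|\Theta\|^2\ge\tfrac14q^2\kappa\,e^{-\kappa^2/2} .
\]
By Eq.~\eqref{Zgap}, $Z_G-Z_*\gtrsim e^{-\kappa^2/2}$. The derivative in Eq.~\eqref{deriv} has modulus $\gtrsim u\ub$ for $\omega\le1+n_B$, so the penalty obeys the same lower bound.

\paragraph{Proof of Theorem~\ref{T3}(iii).}
Eve slightly amplifies all grid points at once while adding very little noise. Write $a=\hat x+i\hat p$. For $0<\epsilon\le1/2$, let
\[
\varphi(x)=x-\frac{\epsilon}{2\kappa}\sin2\kappa(x-x_0).
\]
This change of variable defines a unitary that maps $\hat x$ to $\varphi(\hat x)$ and $\hat p$ to $\frac12\{\hat p,1/\varphi'(\hat x)\}$. By symmetry about each grid point, it leaves the mean of $\hat x$ in $|\alpha_k\rangle$ unchanged. It multiplies the mean of $\hat p$ by $\gamma=\langle\alpha_k|1/\varphi'(\hat x)|\alpha_k\rangle$, which is independent of $k$. From $1/\varphi'\ge2-\varphi'$ we get
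\[
1+\epsilon e^{-\kappa^2/2}\le\gamma\le1+2\epsilon .
\]

Eve applies this unitary and then the squeezer $\hat x\to\sqrt\gamma\,\hat x$, $\hat p\to\hat p/\sqrt\gamma$. The resulting mode $\tilde a$ has mean exactly $\sqrt\gamma\,\alpha_k$, and
\[
\tilde a-\sqrt\gamma\,a=\sqrt\gamma\,(\varphi(\hat x)-\hat x)+\frac{i}{2\sqrt\gamma}\{\hat p,1/\varphi'(\hat x)-\gamma\}.
\]
Here $|\varphi-x|\le\epsilon/2\kappa$, $|1/\varphi'-\gamma|\le4\epsilon$ and $|(1/\varphi')'|\le8\kappa\epsilon$. The added noise therefore satisfies
\[
n_1=\sum_kp_k\|(\tilde a-\sqrt\gamma\,a)|\alpha_k\rangle\|^2\lesssim\kappa^2\epsilon^2 ,
\]
and the mean photon number becomes $\nb'=\gamma\nb+n_1$.

She next applies a thermal-loss channel of transmittance $T'=T/\gamma$ that adds $n_e-T'n_1$ photons, and keeps its environment. This number is positive when $\kappa\epsilon$ is small. Bob then sees exactly $\mu_k=\sqrt T\alpha_k$ and $n_B=T\nb+n_e$.

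For this last channel, $h(Y|E)$ is at most its value for a thermal input with $\nb'$ photons. Indeed, let $\varsigma$ be the state produced by that input. Since $\ln\varsigma$ is a phase-invariant quadratic form, the difference of the two entropies is $D(\rho_{YE}\|\varsigma_{YE})-D(\rho_E\|\varsigma_E)\ge0$. Thus $h(Y|E)\le\HH[\omega']$, where
\begin{align*}
\omega'_u&=1+n_e-T'n_1-\ub\,\frac{T'\nb'}{\nb'+u}\\
&=\omega^G_u+\ub T\nb\Big[\frac1{\nb+u}-\frac1{\gamma\nb+u}\Big]+O(n_1),
\end{align*}
uniformly in $u$. By Eq.~\eqref{deriv}, there are constants $C_1,C_2>0$ such that
\[
h_G-h(Y|E)\ge C_1\epsilon e^{-\kappa^2/2}-C_2\kappa^2\epsilon^2 .
\]
The choice $\epsilon=C_1e^{-\kappa^2/2}/(2C_2\kappa^2)$ proves the claim.

\end{document}
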